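\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\swapnumbers

\theoremstyle{plain}
\newtheorem*{thm0}{Theorem}
\newtheorem*{cor0}{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{def0}{Definition}
\newtheorem{para}[thm]{}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Aside}
\newtheorem*{eg0}{Example}

\setlist[enumerate]{label=\roman*),itemsep=2pt}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Biv}{\mathrm{Biv}}
\newcommand{\Cor}{\mathrm{Corr}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
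\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1.}\ }

\title{The universal property of $(\infty,2)$-categories of correspondences from the Yoneda lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $(\infty,2)$-category of correspondences in an $\infty$-category is the universal target of a functor under which marked morphisms acquire right adjoints satisfying base change. I give a short, unconditional proof of this theorem, in the form stated by Macpherson, and of its symmetric monoidal variant. After one calculation with fibrations of $(\infty,1)$-categories, the argument consists of applications of the enriched Yoneda lemma. It uses neither fibrations of $(\infty,2)$-categories nor homotopy coherent adjunctions.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix an $\infty$-category $D$ and a class $S$ of morphisms that contains the equivalences and is stable under composition and pullback.

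\begin{def0}[informal]
The $(\infty,2)$-category $\Cor_D$ of correspondences is described as follows.
\begin{itemize}
\item[(0)] It has the same objects as $D$.
\item[(1)] A morphism from $x$ to $y$ is a span $x\xleftarrow{p}w\xrightarrow{q}y$ with $p\in S$.
\item[(2)] A 2-cell is a map $w\to w'$ over $x$ and $y$.
\item[$(\circ)$] Spans compose by fibre product.
\end{itemize}
\end{def0}

\noindent The precise definition, due to Macpherson \cite{Mac}, is recalled in \ref{CORR}.

\paragraph{Correspondences and base change}
A functor $H$ from $D$ to an $(\infty,2)$-category $K$ is \emph{bivariant} if $g_!=H(g)$ has a right adjoint $g^!$ for every $g\in S$, and these adjoints satisfy base change. Such functors form an $(\infty,2)$-category $\Biv(D,K)$.

\begin{eg0}[Slices]
The functor $y\mapsto D_{/y}$ is bivariant. Here $g_!$ is composition with $g$, $g^!$ is pullback, and base change is the pasting law for pullbacks.
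\end{eg0}

A bivariant functor lets a span $(p,q)$ act by $q_!p^!$, and base change makes this action compatible with composition up to isomorphism. The theorem is that all the higher compatibilities can be supplied, in exactly one way.

\begin{thm0}[\ref{MAIN}]
There is an $(\infty,2)$-category of correspondences $h:D\to\Cor_D$. For any such, and any $(\infty,2)$-category $K$, restriction is an equivalence of $(\infty,2)$-categories
\[ h^*:\Fun(\Cor_D,K)\xrightarrow{\ \sim\ }\Biv(D,K). \]
It is a natural equivalence of $(\infty,3)$-functors of $K$. The pair $(\Cor_D,h)$ is functorial in $D$ in a unique way.
\end{thm0}

\begin{cor0}[\ref{MON}]
If $D$ has a symmetric monoidal structure compatible with $S$ and base change, then $h$ is symmetric monoidal in a unique way, and is universal among symmetric monoidal bivariant functors.
\end{cor0}

\paragraph{Yoneda philosophy}
Write $\Biv_D$ for the $(\infty,2)$-category of bivariant functors with values in $\infty$-categories. The only calculation in the proof is the bivariant Yoneda lemma \ref{YON}: the functor $L_x$ of spans out of $x$ corepresents evaluation at $x$ on $\Biv_D$. The rest is formal.
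\begin{enumerate}
\item Corepresenting objects are automatically functorial. So $x\mapsto L_x$ is a functor $h$ from $D$ to the full subcategory $C\subseteq\Biv_D^\op$ on the $L_x$.
\item The nerve $F\mapsto\Biv_D(-,F)|_C$ is right inverse to restriction along $h$. Comparing the bivariant Yoneda lemma with the usual one gives a left inverse. This proves the theorem when $K$ is the $(\infty,2)$-category of $\infty$-categories.
\item Bivariance of a functor into $K$ can be tested on the functors $K(k,-)$. So the Yoneda embedding of $K$ reduces the general case to ii).
\end{enumerate}

\paragraph{Disclaimer}
The theorem is not new. For bicategories it is due to Hermida \cite{Her}; see also \cite{DPP}. The $(\infty,2)$-categorical statement is due to Gaitsgory and Rozenblyum \cite[Ch.~7, Thm.~3.2.2]{GR}, whose argument is simplicial. I follow the formulation of \cite[Thms.~4.2.6, 4.4.6]{Mac}. There are two closely related lines of proof.
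\begin{itemize}
\item Macpherson introduced the bivariant Yoneda lemma, the category $C$, and the idea of extending a functor to $C$ through presheaves on $K$. All three are used here, and my proof of \ref{YON} is a condensed form of his. He makes $L_x$ and the evaluation map natural in $x$ by means of twisted bi-Cartesian fibrations and a universal evaluation functor. He then proves uniqueness of extensions by applying a 2-dimensional Grothendieck construction to the family of all bivariant functors. (That construction is a hypothesis in \cite{Mac}; see \cite{Nui} for 2-dimensional straightening.) Step i) replaces the first of these developments, and steps ii) and iii) replace the second.

\item Stefanich \cite[Thm.~3.4.18]{Ste} and Cnossen, Lenz and Linskens \cite{CLL} start from an abstract universal bivariant functor and identify its mapping categories. The shortest earlier route I know combines the recognition principle \cite[Thm.~2.18]{CLL} with the bivariant Yoneda lemma. That principle rests on the prior existence of the universal object, which is obtained from the Riehl--Verity theorem on the walking adjunction \cite{RV}. The recent papers \cite{Abe,CKN} also start from abstract universal objects. Here that stage disappears: universality is checked directly, no colimit of $(\infty,2)$-categories is formed, and adjunctions are handled in the homotopy 2-category.
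\end{itemize}
Step ii) follows the classical pattern of recognising a presheaf category from its representables \cite[\S5.5]{Kel}, and the criterion for adjoints behind step iii) is classical 2-category theory (compare \cite{SW}). The contribution is the observation that these suffice.

No result of the earlier papers on correspondences is assumed. As in \cite{Mac}, I make no comparison with a particular simplicial model of $\Cor_D$. I do not treat the oplax monoidal variant of \cite{Mac} or the larger classes of 2-cells in \cite{CLL}.

\section{Higher category theory}

This section states the general results on which the proof depends, and draws some elementary consequences. From now on, `category' means $(\infty,1)$-category, `$n$-category' means $(\infty,n)$-category, and `unique' means unique up to contractible choice.

\subsection{Mapping objects}

\begin{para}[Conventions]\label{CONV}
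We regard 2-categories as categories enriched in categories \cite{GH}. They form a Cartesian closed category $2\Cat$, with internal hom $\Fun$; in particular $2\Cat$ is a 3-category. The 2-category of small categories is $\Cat$, and $\op$ reverses 1-morphisms only. We choose the universe so that the source $D$ and the target $K$ are small. Functors out of large 2-categories are formed in a larger universe.

A fully faithful, essentially surjective 2-functor is an equivalence. A natural transformation of 2-functors, or of 3-functors, is invertible if its components are.

A \emph{locally full} subcategory $B\subseteq A$ is given by a class of objects and a class of 1-morphisms between them, closed under composition and equivalence, together with all 2-cells. A 2-functor to $A$ factors through $B$, necessarily uniquely, if and only if it sends objects and 1-morphisms into $B$. Hence $\Fun(X,B)\subseteq\Fun(X,A)$ is locally full: its 1-morphisms are the transformations with components in $B$. It is full if $B$ is full.
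\end{para}

\begin{para}[Enriched Yoneda lemma]\label{ENR}
A locally small 2-category $A$ has a mapping 2-functor $A(-,-):A^\op\times A\to\Cat$, and a 2-functor $R:A\to A'$ induces a natural transformation $A(-,-)\to A'(R-,R-)$. The enriched Yoneda lemma \cite[\S6]{Hin} (see also \cite{Hei}) states:
\begin{enumerate}
\item for $a\in A$ and $G:A\to\Cat$, evaluation at $\id_a$ is an equivalence
\[ \Fun(A,\Cat)\big(A(a,-),G\big)\simeq G(a); \]
\item the 2-functor $A^\op\to\Fun(A,\Cat)$, $a\mapsto A(a,-)$, is fully faithful.
\end{enumerate}
The dual statements hold, as do the analogues for 3-categories.

For a 2-functor $H:X\to K$, put
\[ H^\dagger:K^\op\to\Fun(X,\Cat),\qquad k\mapsto K(k,H-). \]
By the dual of ii) and currying, $H\mapsto H^\dagger$ is a fully faithful 2-functor
\begin{equation}\label{DAGGER}
\Fun(X,K)\hookrightarrow\Fun\big(K^\op,\Fun(X,\Cat)\big).
\end{equation}
Its image consists of those $M$ that are \emph{pointwise representable}, meaning that $k\mapsto M(k)(x)$ is representable for each $x\in X$.
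\end{para}

\begin{lemma}[Corepresenting objects are functorial]\label{COREP}
Let $M:X\times A\to\Cat$ be a 2-functor. Suppose given, for each $x\in X$, objects $a_x\in A$ and $e_x\in M(x,a_x)$ such that evaluation at $e_x$ is an equivalence $A(a_x,b)\to M(x,b)$ for all $b$. Then $x\mapsto a_x$ extends to a 2-functor $X^\op\to A$ for which these equivalences are natural in $(x,b)\in X\times A$.
\end{lemma}
\begin{proof}
By \ref{ENR} i), $e_x$ defines a transformation $A(a_x,-)\to M(x,-)$, and it is invertible by hypothesis. So the transpose $X\to\Fun(A,\Cat)$ of $M$ lands in the essential image of the embedding \ref{ENR} ii), and lifts to $A^\op$.
\end{proof}

\subsection{Fibrations}

\begin{para}[Grothendieck construction]\label{GROT}
Let $D$ be a category. Functors $F:D\to\Cat$ correspond to co-Cartesian fibrations $E\to D$, with fibres $E_y=F(y)$ and transport functors $f_!=F(f)$. The category of natural transformations $F\to F'$ is identified, compatibly with passage to fibres, with the full subcategory of $\Fun_D(E,E')$ on the functors that preserve co-Cartesian arrows. See \cite[\S3.2]{HTT} and \cite[\S6]{GHN}.

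We also use cancellation \cite[Prop.~2.4.1.7]{HTT}: if $\beta$ and $\beta\alpha$ are Cartesian, so is $\alpha$; if $\alpha$ and $\beta\alpha$ are co-Cartesian, so is $\beta$.
\end{para}

\begin{para}[Relative Kan extension]\label{KAN}
Let $A$ and $E$ be categories over $D$, and let $A_0\subseteq A$ be a coreflective full subcategory with counits $\kappa_a:a_0\to a$. Suppose that the image in $D$ of each $\kappa_a$ has co-Cartesian lifts to $E$ with arbitrary source. Then restriction is an equivalence
\[ \{\phi\in\Fun_D(A,E)\mid\text{every }\phi(\kappa_a)\text{ is co-Cartesian}\}\xrightarrow{\ \sim\ }\Fun_D(A_0,E), \]
where the source is a full subcategory. This is a case of \cite[Prop.~4.3.2.15]{HTT}: since $\kappa_a$ is final in $(A_0)_{/a}$, the relative colimits in question are co-Cartesian lifts. The dual statement concerns reflective subcategories, units, and Cartesian arrows.
\end{para}

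\subsection{Adjunctions in 2-categories}

\begin{para}[Mates]
An adjunction in a 2-category means an adjunction in its homotopy 2-category. Consider a commutative square
\[\xymatrix{ a\ar[r]^u\ar[d]_f & a'\ar[d]^{f'} \\ b\ar[r]^v & b' }\]
with adjunctions $f\dashv r$ and $f'\dashv r'$. It is \emph{Beck--Chevalley} if its mate
\[ ur\to r'f'ur\simeq r'vfr\to r'v \]
is invertible. It is always the vertical arrows that have adjoints. Every 2-functor preserves adjunctions and Beck--Chevalley squares, and such squares are closed under horizontal pasting.
\end{para}

\begin{para}[Universal arrows]\label{UNIVARR}
Let $f:a\to b$ be a morphism of $\Cat$. An object $s\in a$ together with an arrow $fs\to t$ is \emph{universal} if the induced map $\Map_a(s',s)\to\Map_b(fs',t)$ is an equivalence for every $s'$. The functor $f$ has a right adjoint $r$ if and only if every $t$ receives a universal arrow. The universal arrows are then, up to isomorphism, the counits $frt\to t$. See \cite[\S5.2.2]{HTT} or \cite[\S6.1]{Cis}.

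In the square above, the component of the mate at $t$ is the adjunct of $f'urt\simeq vfrt\to vt$. So \emph{a square of categories whose vertical arrows have right adjoints is Beck--Chevalley if and only if $(u,v)$ carries universal arrows to universal arrows}.
\end{para}

\begin{lemma}[Adjunctions are detected on mapping categories]\label{ADJ}
Let $K$ be a 2-category.
\begin{enumerate}
\item A square in $K$ whose vertical arrows have right adjoints is Beck--Chevalley if and only if its image under every $K(k,-)$ is.
\item If $\theta:G\to G'$ is a natural transformation of 2-functors $A\to K$, its naturality square at any left adjoint $f$ of $A$ is Beck--Chevalley.
\item A morphism $f:a\to b$ of $K$ has a right adjoint if and only if every $K(k,f)$ has one and, for every $v:k'\to k$, the following square is Beck--Chevalley:
\[\xymatrix{ K(k,a)\ar[r]^{-\circ v}\ar[d]_{f\circ-} & K(k',a)\ar[d]^{f\circ-} \\ K(k,b)\ar[r]^{-\circ v} & K(k',b). }\]
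\end{enumerate}
\end{lemma}
\begin{proof}
i) The 2-functor $K(k,-)$ preserves mates, and a 2-cell $\mu$ between morphisms out of $k$ is the component of $K(k,\mu)$ at $\id_k$.

ii) By i) we may take $K=\Cat$. Let $\epsilon$ be the counit for $f$. By naturality, $\theta$ carries the universal arrow $G(\epsilon)_t$ to the universal arrow $G'(\epsilon)_{\theta t}$.

iii) Necessity follows from ii). Conversely, choose a universal arrow $\epsilon:fr\to\id_b$ for the functor $K(b,f)$. By hypothesis $\epsilon v:frv\to v$ is universal for every $v:k\to b$. Taking $v=f$ gives $\eta:\id_a\to rf$ with $\epsilon f\circ f\eta=\id_f$ in the homotopy 2-category. By the interchange law,
\[ \epsilon\circ f(r\epsilon\circ\eta r)=\epsilon\circ\epsilon fr\circ f\eta r=\epsilon. \]
As $\epsilon$ is universal, $r\epsilon\circ\eta r=\id_r$. These are the two triangle identities.
\end{proof}

\section{Bivariance}

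We first describe bivariance in terms of mapping categories and in terms of fibrations. We then compute the free bivariant functors and assemble them into a 2-category of correspondences.

\subsection{Bivariant functors}

\begin{defn}[Base change]
A \emph{marked category with base change} is a category $D$ with a class $S$ of morphisms, containing the equivalences and closed under composition, such that pullbacks of members of $S$ along arbitrary morphisms exist and lie in $S$. A \emph{base change square} is a pullback
\[\xymatrix{ y'\ar[r]^{\bar f}\ar[d]_{\bar g} & z'\ar[d]^g \\ y\ar[r]^f & z }\]
with $g\in S$. Write $1\Cat^{+r}$ for the category of these marked categories and the functors that preserve $S$ and base change squares. We fix $D\in1\Cat^{+r}$.
\end{defn}

\begin{defn}[Bivariance]
A functor $H:D\to K$ to a 2-category is \emph{bivariant} if $g_!=H(g)$ has a right adjoint $g^!$ for each $g\in S$, and $H$ sends base change squares to Beck--Chevalley squares. (In \cite{Mac} this is called right bivariant with base change.) A transformation between bivariant functors is \emph{bivariant} if its naturality square at each $g\in S$ is Beck--Chevalley. These define a locally full subcategory $\Biv(D,K)\subseteq\Fun(D,K)$. We put $\Biv_D=\Biv(D,\Cat)$.

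Bivariant functors and transformations are preserved by precomposition with morphisms of $1\Cat^{+r}$ and by postcomposition with 2-functors. By \ref{ADJ} ii), restriction along a bivariant functor $h:D\to C$ defines a 2-functor
\[ h^*:\Fun(C,K)\to\Biv(D,K). \]
\end{defn}

\begin{prop}[Bivariance via mapping categories]\label{REP}
A functor $H:D\to K$ is bivariant if and only if $H^\dagger$ factors through $\Biv_D$. Moreover, \eqref{DAGGER} restricts to a fully faithful 2-functor
\[ \Biv(D,K)\hookrightarrow\Fun(K^\op,\Biv_D) \]
whose image consists of the pointwise representable functors.
\end{prop}
\begin{proof}
The functor $H^\dagger$ factors through $\Biv_D$ exactly when three conditions hold: each $K(k,Hg)$, $g\in S$, has a right adjoint; the naturality squares of each $H^\dagger(v)$ at $g\in S$ are Beck--Chevalley; and each $K(k,H-)$ sends base change squares to Beck--Chevalley squares. By \ref{ADJ} iii), the first two say that each $Hg$ has a right adjoint. By \ref{ADJ} i), the third then says that $H$ satisfies base change.

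Again by \ref{ADJ} i), a transformation $\alpha$ between bivariant functors is bivariant if and only if all components of $\alpha^\dagger$ are. So $\Biv(D,K)$ is the preimage of $\Fun(K^\op,\Biv_D)$ under \eqref{DAGGER}, and the claim follows.
\end{proof}

The next description is standard; compare \cite[\S3.4]{Mac}.

\begin{lemma}[Bivariance via fibrations]\label{FIB}
A functor $F:D\to\Cat$, with co-Cartesian fibration $E\to D$, is bivariant if and only if:
\begin{enumerate}
\item every $g\in S$ has Cartesian lifts with arbitrary target;
\item whenever a square in $E$ lies over a base change square and has co-Cartesian horizontal arrows and a Cartesian left arrow, its right arrow is Cartesian.
\end{enumerate}
A transformation between bivariant functors is bivariant if and only if the corresponding functor of fibrations preserves Cartesian arrows over $S$.
\end{lemma}
\begin{proof}
An arrow $e'\to e$ over $g:y'\to y$ corresponds to an arrow $g_!e'\to e$ in $F(y)$. It is Cartesian if and only if, for all $k:z\to y'$ and $e''\in F(z)$, composition with it identifies the arrows $e''\to e'$ over $k$ with the arrows $e''\to e$ over $gk$. The map in question is
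\[ \Map_{F(y')}(k_!e'',e')\to\Map_{F(y)}(g_!k_!e'',e). \]
So $e'\to e$ is Cartesian if and only if $g_!e'\to e$ is universal.

Now apply \ref{UNIVARR}. Condition i) says that each $g_!$ has a right adjoint. In ii), if the left arrow corresponds to $\bar g_!e'\to e$, then the right one corresponds to its image $g_!\bar f_!e'\simeq f_!\bar g_!e'\to f_!e$. So ii) says that $(\bar f_!,f_!)$ preserves universal arrows, which is base change. Likewise, a functor of fibrations preserves Cartesian arrows over $g$ exactly when the naturality square at $g$ preserves universal arrows.
\end{proof}

\subsection{Bivariant Yoneda lemma}

\begin{para}[Spans]\label{SPANS}
Fix $x\in D$. Let $T\subseteq D_{/x}$ be the full subcategory on the morphisms $w\to x$ in $S$, and let
\[ P=T\times_D D^{\Delta^1} \]
be the category of spans $x\leftarrow w\to y$ with left leg in $S$ and variable $y$. We write such a span as $[w\to y]$. A morphism of $P$ is a commutative square
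\begin{equation}\label{SQ}
\vcenter{\xymatrix{ w'\ar[r]\ar[d] & y'\ar[d]^g \\ w\ar[r] & y }}
\end{equation}
whose left side is a morphism over $x$.

Projection to $y$ is a co-Cartesian fibration $P\to D$, and \eqref{SQ} is co-Cartesian exactly when $w'\to w$ is invertible. It classifies a functor
\[ L_x:D\to\Cat,\qquad L_x(y)=\Cor_D(x,y), \]
where $\Cor_D(x,y)$ denotes the category of spans from $x$ to $y$ with left leg in $S$. Let $1_x\in L_x(x)$ be the identity span.

Given $g\in S$ and $[w\to y]$, put $w'=w\times_yy'$. The composite $w'\to w\to x$ lies in $S$, so \eqref{SQ} is a morphism of $P$. It is Cartesian by the universal property of the pullback. Thus $P$ satisfies \ref{FIB} i), and its Cartesian arrows over $S$ are the pullback squares \eqref{SQ}. Condition \ref{FIB} ii) is the pasting law $w\times_y(y\times_zz')\simeq w\times_zz'$. Hence $L_x$ is bivariant.
\end{para}

\begin{lemma}[Bivariant Yoneda lemma]\label{YON}
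For every $F\in\Biv_D$, evaluation at $1_x$ is an equivalence
\[ \Biv_D(L_x,F)\xrightarrow{\ \sim\ }F(x). \]
\end{lemma}
\begin{proof}
Let $E\to D$ be the fibration of $F$. By \ref{GROT} and \ref{FIB}, the source is the full subcategory of $\Fun_D(P,E)$ on the functors that preserve co-Cartesian arrows and Cartesian arrows over $S$. We restrict in two stages along $\{1_x\}\subseteq T\subseteq P$, where $T$ is embedded by $w\mapsto[w=w]$.

\step{From $P$ to $T$}
The subcategory $T$ is coreflective, with counits $[w=w]\to[w\to y]$. These are co-Cartesian, and the composite of a counit with any co-Cartesian arrow is again a counit. By cancellation, a functor $\phi:P\to E$ over $D$ preserves co-Cartesian arrows if and only if it sends the counits to co-Cartesian arrows. By \ref{KAN}, restriction identifies the category of such $\phi$ with $\Fun_D(T,E)$.

\step{Cartesian arrows}
Let $\tau_w:[w=w]\to1_x$ be the map to the final object of $T$. I claim that such a $\phi$ preserves Cartesian arrows over $S$ if and only if every $\phi(\tau_w)$ is Cartesian. The condition is necessary, since $\tau_w$ is a Cartesian arrow over $(w\to x)\in S$.

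Conversely, suppose it holds, and let \eqref{SQ} be a pullback with $g\in S$. Consider the square in $P$
\[\xymatrix{ [w'=w']\ar[r]\ar[d]_\lambda & [w'\to y']\ar[d]^\rho \\ [w=w]\ar[r] & [w\to y]. }\]
It lies over the base change square \eqref{SQ}, and $\phi$ sends its horizontal arrows to co-Cartesian arrows. Since $\tau_w\lambda\simeq\tau_{w'}$, cancellation shows that $\phi(\lambda)$ is Cartesian. By \ref{FIB} ii) for $E$, so is $\phi(\rho)$. This proves the claim.

\step{From $T$ to a point}
We have identified $\Biv_D(L_x,F)$ with the category of functors $T\to E$ over $D$ that send each $\tau_w$ to a Cartesian arrow. The subcategory $\{1_x\}\subseteq T$ is reflective with units $\tau_w$, and these lie over $S$. By \ref{FIB} i) and the dual of \ref{KAN}, evaluation at $1_x$ identifies this category with $E_x=F(x)$.
\end{proof}

\subsection{The Yoneda image}

\begin{defn}[Correspondences]\label{CORR}
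Let $H:D\to K$ be bivariant. By \ref{YON} there is a unique bivariant transformation
\[ H_!:L_x\to K(Hx,H-) \]
sending $1_x$ to $\id_{Hx}$, called the \emph{local representation of spans}. Following \cite[\S3.8]{Mac}, we say that $H$ is a \emph{2-category of correspondences} for $D$ if it is essentially surjective and $H_!:\Cor_D(x,y)\to K(Hx,Hy)$ is an equivalence for all $x,y$.
\end{defn}

\begin{remark}[Composition]
In $L_x$, a span $(p,q)$ is $q_!p^!1_x$, so $H_!(p,q)\simeq q_!p^!$. Given a second span $(p',q')$, let $\bar p$ and $\bar q$ be the pullbacks of $p'$ and $q$ along each other. Base change gives $q'_!p'^{\,!}q_!p^!\simeq(q'\bar q)_!(p\bar p)^!$. So in a 2-category of correspondences, spans do compose by fibre product.
\end{remark}

\begin{para}[Construction]\label{IMAGE}
Let $C\subseteq\Biv_D^\op$ be the full subcategory on the $L_x$. It is essentially small. By \ref{YON}, Lemma \ref{COREP} applies to the evaluation 2-functor $D\times\Biv_D\to\Cat$. It yields a functor
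\[ h:D\to C,\qquad hx=L_x, \]
together with an equivalence, given by evaluation at $1_x$,
\begin{equation}\label{EV}
\Biv_D(hx,F)\simeq F(x),\qquad\text{natural in }(x,F)\in D\times\Biv_D.
\end{equation}
\end{para}

\begin{prop}[Existence]\label{EXIST}
The functor $h:D\to C$ is a 2-category of correspondences.
\end{prop}
\begin{proof}
Restricting $F$ in \eqref{EV} to $C^\op\subseteq\Biv_D$ gives $C(c,hy)=\Biv_D(hy,c)\simeq c(y)$, naturally in $c$ and $y$. In other words, $h^\dagger$ is the inclusion $C^\op\subseteq\Biv_D\subseteq\Fun(D,\Cat)$. By \ref{REP}, $h$ is bivariant.

For $c=hx$ we obtain an equivalence $C(hx,h-)\simeq L_x$ that sends $\id_{hx}$ to $1_x$. Its inverse is therefore the local representation. Finally, $h$ is essentially surjective by definition.
\end{proof}

\section{Universal property}

We prove that the functor $h$ of \ref{IMAGE} is universal, first for the target $\Cat$ and then for all targets. The statements about uniqueness, naturality and monoidal structures follow from this.

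\subsection{Extension of bivariant functors}

\begin{prop}[Extension with values in categories]\label{CATCASE}
For $h:D\to C$ as in \ref{IMAGE}, restriction $R=h^*:\Fun(C,\Cat)\to\Biv_D$ is an equivalence.
\end{prop}
\begin{proof}
Write $\mathcal P=\Fun(C,\Cat)$. It suffices to give a right and a left inverse.

\step{Right inverse}
Define $N:\Biv_D\to\mathcal P$ by $NF=\Biv_D(-,F)|_C$. Then \eqref{EV} says that $RN\simeq\id$.

\step{Left inverse}
By \ref{ENR} i), Lemma \ref{COREP} applies to evaluation $C\times\mathcal P\to\Cat$. It gives a 2-functor $j:C^\op\to\mathcal P$ with $jc=C(c,-)$, and the equivalence in
\[ G(c)\simeq\mathcal P(jc,G)\xrightarrow{\ R\ }\Biv_D(Rjc,RG). \]
Both maps are natural in $(c,G)\in C\times\mathcal P$. To see that the second is invertible we may take $c=hx$. Consider the commutative triangle
\[\xymatrix{
\mathcal P\big(C(hx,-),G\big)\ar[rr]^-R\ar[dr] && \Biv_D\big(C(hx,h-),Gh\big)\ar[dl] \\
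& G(hx)
}\]
whose diagonal arrows evaluate at $\id_{hx}$. The left one is an equivalence by \ref{ENR} i), and the right one by \ref{EXIST} and \ref{YON}. So the top arrow is an equivalence. Hence the 2-functor $N':F\mapsto\Biv_D(Rj-,F)$ satisfies $N'R\simeq\id$.
\end{proof}

\begin{thm}[Universal property of correspondences]\label{MAIN}\leavevmode
\begin{enumerate}
\item Every $D\in1\Cat^{+r}$ has a 2-category of correspondences. For any such $h:D\to C$ and any 2-category $K$, restriction
\[ h^*:\Fun(C,K)\to\Biv(D,K) \]
is an equivalence of 2-categories.
\item The subcategories $\Biv(D,K)\subseteq\Fun(D,K)$ form a 3-subfunctor of $\Fun(D,-)$, and $h^*$ is a natural equivalence of 3-functors of $K$.
\item Let $\iota:1\Cat^{+r}\to2\Cat$ forget the marking. There is a unique functor $\Cor:1\Cat^{+r}\to2\Cat$ equipped with a transformation $\iota\to\Cor$ whose components are 2-categories of correspondences.
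\end{enumerate}
\end{thm}
\begin{proof}
Existence is \ref{EXIST}.

\step{The Yoneda image}
First let $h$ be as in \ref{IMAGE}. By \eqref{DAGGER} and \ref{REP}, the commutative square
\[\xymatrix{
\Fun(C,K)\ar[r]^-{\dagger}\ar[d]_{h^*} & \Fun\big(K^\op,\Fun(C,\Cat)\big)\ar[d]^{R\circ-} \\
\Biv(D,K)\ar[r]^-{\dagger} & \Fun(K^\op,\Biv_D)
}\]
has fully faithful rows, whose images are the pointwise representable functors. The right arrow is an equivalence by \ref{CATCASE}. Since $h$ is essentially surjective, $M$ is pointwise representable if and only if $R\circ M$ is. So the left arrow is an equivalence.

\step{Other 2-categories of correspondences}
Let $h':D\to C'$ be another. By the previous step, $h'\simeq\Phi h$ for some $\Phi:C\to C'$, and $\Phi$ is essentially surjective. Restricting $C(hx,-)\to C'(\Phi hx,\Phi-)$ along $h$ gives a bivariant transformation
\[ L_x\simeq C(hx,h-)\to C'(h'x,h'-) \]
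that sends $1_x$ to $\id_{h'x}$. By \ref{YON} it is $h'_!$, which is invertible. So $\Phi$ is fully faithful, hence an equivalence under $D$. This proves i).

\step{Naturality in $K$}
Restriction $\Fun(C,-)\to\Fun(D,-)$ is a transformation of corepresentable 3-functors on $2\Cat$. By i), its component at $K$ is the inclusion of $\Biv(D,K)$, so it is a subfunctor with the required values.

Let $\mathcal F\to\Fun(D,-)$ be any 3-subfunctor with these values. By the Yoneda lemma for 3-categories, $h\in\mathcal F(C)$ determines a transformation $\Fun(C,-)\to\mathcal F$ over $\Fun(D,-)$. Its components are the equivalences of i), so it is invertible. This proves ii).

\step{Naturality in $D$}
Let
\[ \mathcal U\subseteq1\Cat^{+r}\times_{2\Cat}2\Cat^{\Delta^1} \]
be the full subcategory on the pairs $(D,\,h:D\to C)$ in which $h$ is a 2-category of correspondences. The projection $\mathcal U\to1\Cat^{+r}$ is essentially surjective by \ref{EXIST}. The fibre of $\Map_{\mathcal U}\big((D,h),(D',h')\big)$ over $f:D\to D'$ is the space of extensions of $h'f$ along $h$. As $h'f$ is bivariant, this space is contractible by i). So the projection is an equivalence and has a unique section. A section is exactly the datum in iii).
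\end{proof}

\subsection{Monoidal structure}

\begin{para}[Commutative monoids]
Finite products in $1\Cat^{+r}$ are products of categories, marked componentwise. A commutative monoid $D$ in $1\Cat^{+r}$ is thus a symmetric monoidal category whose tensor product preserves $S$ and base change squares. For example, $D$ may be a category with finite limits, with its Cartesian structure and all morphisms marked.

A symmetric monoidal 2-category $A$ is a commutative monoid in $2\Cat$, viewed as a functor $\langle m\rangle\mapsto A^m$ on $\Fin_*$. These form a full subcategory of the 3-category of functors $\Fin_*\to2\Cat$. Its mapping 2-categories are the ends
\[ \Fun^\otimes(A,K)=\lim_{\alpha:\langle m\rangle\to\langle n\rangle}\Fun(A^m,K^n), \]
the limit being taken over the twisted arrow category of $\Fin_*$ (compare \cite[\S5]{GHN}). Let $\Biv^\otimes(D,K)\subseteq\Fun^\otimes(D,K)$ be the locally full subcategory of functors and transformations that become bivariant on forgetting the monoidal structure.
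\end{para}

\begin{cor}[Monoidal universality]\label{MON}
Let $D\in\CMon(1\Cat^{+r})$ and let $h:D\to C$ be a 2-category of correspondences. There is a unique symmetric monoidal structure on $C$ and $h$, and it is uniquely functorial in $D$. For each symmetric monoidal 2-category $K$, restriction is an equivalence
\[ \Fun^\otimes(C,K)\xrightarrow{\ \sim\ }\Biv^\otimes(D,K), \]
natural as an equivalence of 3-functors of $K$.
\end{cor}
\begin{proof}
\step{Products}
Let $h:D\to C$ and $h':D'\to C'$ be 2-categories of correspondences. Adjoints and mates in a product are computed componentwise, so $h\times h'$ is bivariant. A span in $D\times D'$ is a pair of spans, and $h_!\times h'_!$ is a bivariant transformation sending the identity span to the identity. It is therefore the local representation of $h\times h'$, and it is invertible. So $h\times h'$ is a 2-category of correspondences, as is the identity functor of the point.

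\step{Structure}
It follows that the full subcategory $\mathcal U$ in the proof of \ref{MAIN} is closed under finite products. A symmetric monoidal structure on $C$ and $h$ is then the same as a commutative monoid structure on $(D,h)\in\mathcal U$ lifting that of $D$. Since $\mathcal U\to1\Cat^{+r}$ is an equivalence, so is $\CMon(\mathcal U)\to\CMon(1\Cat^{+r})$. This gives existence, uniqueness and functoriality.

\step{Universality}
Applying \ref{MAIN} i) to the products $D^m\to C^m$ gives
\[ \Fun^\otimes(C,K)\simeq\lim_{\alpha:\langle m\rangle\to\langle n\rangle}\Biv(D^m,K^n). \]
The right side is the locally full subcategory of $\Fun^\otimes(D,K)$ of functors and transformations all of whose components are bivariant. The component of $H$ at $\id_{\langle1\rangle}$ is its underlying functor. Its component at $\alpha$ is $H^{\times m}$ followed by the 2-functor $\alpha_*:K^m\to K^n$, and this is bivariant if $H$ is. The same holds for transformations. So the limit is $\Biv^\otimes(D,K)$. Naturality in $K$ follows as in \ref{MAIN} ii), with $\Fun^\otimes$ in place of $\Fun$.
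\end{proof}

\end{document}
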